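\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for the Zakharov--Rubenchik system]{Scattering for the Zakharov--Rubenchik system\\ in 3 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small, smooth and localized data for the Zakharov--Rubenchik (Benney--Roskes) system on $\R^3$ are shown to generate global solutions which scatter. The Schr\"odinger operator may be elliptic or non-elliptic, and the group velocity is arbitrary. The acoustic component decays at the linear rate $t^{-1}$ in $L^\infty$, and the envelope at the linear rate $t^{-1/2}$ in $L^3$.
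\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the long time behavior of small solutions to the Zakharov--Rubenchik system
\begin{equation}\label{ZR}\tag{ZR}
\left\{
\begin{aligned}
& i\partial_t\psi+ib\,\partial_1\psi+(a_1\partial_1^2+a_2\partial_2^2+a_3\partial_3^2)\psi
 =\big(\gamma|\psi|^2+W(\rho+D\partial_1\phi)\big)\psi,\\
& \partial_t\rho+\Delta\phi+D\,\partial_1|\psi|^2=0,\\
& \partial_t\phi+M^{-2}\rho+|\psi|^2=0,
\end{aligned}
\right.
\end{equation}
with data $(\psi,\rho,\phi)|_{t=0}=(\psi_0,\rho_0,\phi_0)$. Here $x\in\R^3$, $\psi$ is complex valued, and $\rho,\phi$ are real valued. All coefficients are real, and we assume only that $a_1a_2a_3\neq0$ and $M>0$. We prove the following.

\begin{theorem}\label{main}
There are an integer $N$ and $\e_0>0$ such that, if
\begin{equation}\label{data}
\|\psi_0\|_{H^N}+\|(\rho_0,\nabla\phi_0)\|_{H^{N-1/2}}
+\|\jb{x}^N(\psi_0,\rho_0,\nabla\phi_0)\|_{L^2}\le\e\le\e_0,
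\end{equation}
then \eqref{ZR} has a unique solution with $\psi\in C([0,\infty);H^N)$ and $(\rho,\nabla\phi)\in C([0,\infty);H^{N-1/2})$. It satisfies
\begin{equation}\label{decay}
\|(\rho,\nabla\phi)(t)\|_{L^\infty}\lesssim\frac{\e}{\jb t},\qquad
\|\psi(t)\|_{L^3}\lesssim\frac{\e}{\jb t^{1/2}},\qquad
\|\psi(t)\|_{L^\infty}\lesssim\frac{\e}{\jb t^{13/20}} .
\end{equation}
Moreover, there is a solution $(\psi_+,\rho_+,\phi_+)$ of the linearization of \eqref{ZR} at zero such that
\begin{equation}\label{scat}
\|(\psi-\psi_+,\ \rho-\rho_+,\ \nabla\phi-\nabla\phi_+)(t)\|_{H^{N/2}}\lesssim\e^2\jb t^{-1/10}.
\end{equation}
\end{theorem}

We write $\jb x=(1+|x|^2)^{1/2}$ and $\Lambda=\sqrt{-\Delta}$. The first two rates in \eqref{decay} are those of free waves. We do not expect the third to be optimal.

Zakharov and Rubenchik \cite{ZR} derived \eqref{ZR} as a universal model for a spectrally narrow packet of short waves, with envelope $\psi$, coupled to sound waves with density $\rho$ and velocity potential $\phi$. Its two dimensional version had been obtained for water waves by Benney and Roskes \cite{BR}. If the short waves have dispersion relation $\omega(|k|)$, then $a_1$ is proportional to $\omega''$, while $a_2=a_3$ is proportional to $\omega'/|k|$. The Schr\"odinger operator is therefore non-elliptic whenever $\omega'\omega''<0$. When $a_1=a_2=a_3$ and $b=\gamma=D=0$, eliminating $\phi$ gives the Zakharov system. See \cite{PS,LMS} for the physical background.

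In one dimension \eqref{ZR} is globally well-posed, by work of Oliveira \cite{Ol} and of Linares and Matheus \cite{LM}. Mart\'inez and Palacios \cite{MP} studied local decay in that setting. In dimensions two and three, Ponce and Saut \cite{PS} proved local well-posedness by means of local smoothing estimates, in the spirit of Kenig, Ponce and Vega \cite{KPV2}. The local theory has been developed further by Luong, Mauser and Saut \cite{LMS} and by Luong \cite{Lu}. When the conserved energy is coercive it yields global weak solutions \cite{PS,LMS}. It is never coercive in the non-elliptic case. To our knowledge, global existence of small smooth solutions of \eqref{ZR} on $\R^3$, and their asymptotic behavior, have remained open.

More is known for the Zakharov system on $\R^3$. Guo and Nakanishi \cite{GN} proved scattering for small radial data of finite energy, and Guo, Lee, Nakanishi and Wang \cite{GLNW} replaced symmetry by angular regularity. These arguments rest on the rotation invariance of $e^{it\Delta}$. The work closest to ours is that of Hani, Pusateri and Shatah \cite{HPS}, who proved scattering for small localized data without symmetry, with the faster pointwise rate $t^{-7/6+}$ for the Schr\"odinger component. It was extended to a stronger low frequency coupling by Beck, Pusateri, Sosoe and Wong \cite{BPSW}.

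We take from \cite{HPS} its central idea. The Schr\"odinger profile is split into a part near the origin and a far part, and this splitting is combined with the null structure of $\nabla|\psi|^2$. (Ionescu and Pausader \cite{IP} use a related decomposition.) Two other ingredients of \cite{HPS} depend on ellipticity: a null identity for the Schr\"odinger nonlinearity, and a normal form at high frequencies. Both fail for \eqref{ZR}, which has an unbounded surface of space-time resonances when the $a_j$ have different signs. Our substitute for the null identity is a trace estimate for Schr\"odinger waves on sound cones, valid in every signature. Our substitute for the normal form is a local smoothing argument that is uniform on long time intervals. The two dimensional problem is not treated here.

\section{Preliminary setup and outline of the proof}
Let $u=e^{i(bx_1/(2a_1)-b^2t/(4a_1))}\psi$ and $w=(\rho/M,\nabla\phi)$, and use $t/M$ as the new time. After renaming constants, \eqref{ZR} becomes
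\begin{equation}\label{ZR0}\tag{ZR$_0$}
\left\{
\begin{aligned}
& i\partial_tu+\Q u=nu+\gamma|u|^2u,\qquad n=\ell\cdot w,\\
& \partial_tw+\mathcal Lw=B\nabla|u|^2 .
\end{aligned}
\right.
\end{equation}
Here $\Q=\sum a_j\partial_j^2$, $\ell\in\R^4$, $\mathcal L(w^0,w')=(\operatorname{div}w',\nabla w^0)$, and $B\nabla|u|^2=-(D\partial_1|u|^2,M\nabla|u|^2)$. One recovers $\phi$ by integrating the last equation of \eqref{ZR} in time. Set
\[
A=\operatorname{diag}(a_1,a_2,a_3),\qquad q(\xi)=\xi\cdot A\xi,\qquad q^*(x)=x\cdot A^{-1}x,\qquad U(t)=e^{it\Q}.
\]
Let $\Pi$ be the orthogonal projection onto the fields with $w'$ curl free. Then
\[
S(t):=e^{-t\mathcal L}\Pi=\sum_\pm e^{\pm it\Lambda}\Pi_\pm ,
\]
where the $\Pi_\pm$ are matrix Fourier multipliers, homogeneous of degree $0$ and smooth away from the origin. With the profile $f(t)=U(-t)u(t)$, the system reads
\begin{subequations}
\begin{align}
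\label{eqf}
\partial_tf&=-iU(-t)\big(nu+\gamma|u|^2u\big),\\
\label{eqw}
w(t)&=S(t)w_0+\int_0^tS(t-s)B\nabla|u(s)|^2\,ds .
\end{align}
\end{subequations}

In the language of space-time resonances \cite{GMS}, the term $nu$ has the phases
\[
\Phi_\pm(\xi,\eta)=q(\xi)-q(\xi-\eta)\pm|\eta|=\eta\cdot\nabla_\eta\Phi_\pm+q(\eta),
\qquad \nabla_\xi\Phi_\pm=2A\eta .
\]
If $q$ is definite, this identity expresses $\nabla_\xi\Phi_\pm$ through $\Phi_\pm$ and $\nabla_\eta\Phi_\pm$, which is the null structure used in \cite{HPS}. If $q$ is indefinite, $\Phi_\pm$ and $\nabla_\eta\Phi_\pm$ both vanish on the unbounded surface
\[
\big\{q(\eta)=0,\ \eta\ne0,\ 2A(\xi-\eta)=\mp\eta/|\eta|\big\},
\]
and $\nabla_\xi\Phi_\pm$ vanishes nowhere on it. We therefore work in physical space and propagate only a fractional weight on $f$.

\subsubsection{Localization of the profile}
For dyadic $K\ge1$ let $\Omega_1=\{|x|<1\}$ and $\Omega_K=\{K/2\le|x|<K\}$ if $K\ge2$. Put
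\[
f_K=\one_{\Omega_K}f,\qquad u_K=U(t)f_K .
\]
The sums $f_{\le K}$, $f_{>K}$, $u_{\le K}$, $u_{>K}$ have the obvious meaning. Our main bound is, roughly, $\|f_K\|_{L^2}\lesssim\e K^{-2/3}$. The product $u_{K}\overline{u_{K'}}$ has frequencies $O((K+K')/t)$. So either the derivative in $\nabla|u|^2$ is small, or one of the two inputs is far and hence small.

\subsubsection{Energy bounds}
The system loses one derivative, which local smoothing recovers. On an interval $[T,2T]$ this requires a maximal function of $u$ to be smaller than $T^{-1/2}$. The localization of $f$ provides such a bound (Section \ref{secenergy}).

\subsubsection{Bounds on the wave component}
The decay $t^{-1}$ follows from a trace inequality on spheres (Section \ref{secdecay}). In Section \ref{secimp} we split $w$ into an early part, generated by $L^{8/7}$ sources near the origin, and a late part which is small in $L^2$.

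\subsubsection{Weighted bounds on $f$}
The difficult interaction is the one in which $n$ moves mass from $f_{\le K/8}$ to $f_K$. A point source produces a wave concentrated on a cone, and a free Schr\"odinger wave with a far profile spends little time near that cone. This is quantified in Section \ref{seccone}. In Section \ref{secweight} we interpolate it with a bilinear $L^2$ estimate and gain a power of $T$.

\section{Norms and bounds}\label{secnorms}
For a compact interval $I$, let $Y(I)$ be the space of functions $g:I\to L^2$ of the form
\[
g(t)=\sum_k\theta_k(t)h_k,\qquad \theta_k\in C(I),\quad|\theta_k|\le1,\quad \sum_k\|h_k\|_{L^2}<\infty .
\]
The norm is the infimum of $\sum\|h_k\|_{L^2}$ over such representations, and it dominates $\sup_I\|g(t)\|_{L^2}$. If $g(t)$ is supported in a fixed set, the $h_k$ may be taken supported there. Our estimates for free waves $U(t)h$ are unaffected by bounded factors $\theta(t)$. They therefore hold for $U(t)g(t)$, with $\|g\|_{Y(I)}$ in place of $\|h\|_{L^2}$. This is an elementary form of the usual transference principle for Bourgain spaces.

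\begin{lemma}\label{lemY}
Let $I=[T,T']$, $F\in L^2(I;L^2)$ and $G(t)=\int_T^tF(s)\,ds$. For every $m\ge2$,
\begin{align}
\label{Y1}
\|G\|_{Y(I)}&\le2\|F\|_{L^1_tL^2_x},\\
\label{Y2}
\|G\|_{Y(I)}&\lesssim\log m\sup_{\|h\|_{L^2}\le1}\int_I|\jb{F(t),h}|\,dt+m^{-1/2}|I|^{1/2}\|F\|_{L^2_{t,x}} .
\end{align}
\end{lemma}

\begin{proof}
Successive approximation by simple functions gives $F=\sum\one_{E_k}(t)h_k$ with $\sum|E_k|\|h_k\|_{L^2}\le2\|F\|_{L^1L^2}$. Integrating in time gives \eqref{Y1}. Next let $c_k=\int_IF(t)e^{-2\pi ik(t-T)/|I|}dt$. Integrating the Fourier series of $F$ gives $G=\sum_k\theta_k(t)c_k$ with $|\theta_k|\lesssim\jb k^{-1}$. Each $\|c_k\|_{L^2}$ is at most the supremum in \eqref{Y2}, and $\sum\|c_k\|_{L^2}^2=|I|\|F\|_{L^2_{t,x}}^2$. Use the first fact for $|k|\le m$ and the second for $|k|>m$.
\end{proof}

Let $(u,w)$ be a solution on $[0,T^*]$ with $T^*\ge1$. For dyadic $1\le T\le T^*$ put $I_T=[T,2T]\cap[0,T^*]$. We use the norm
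\begin{equation}\label{norm}
\begin{split}
\|(u,w)\|_X=\ &\sup_{0\le t\le T^*}\Big(\jb t^{-\delta}\big(\|u(t)\|_{H^N}+\|w(t)\|_{H^{N-1/2}}\big)+\jb t\|w(t)\|_{L^\infty}\Big)\\
&+\sup_{T,K}\,T^{-\delta}K^{2/3}\|f_K\|_{Y(I_T)} .
\end{split}
\end{equation}

\begin{convention}
We write $T^{a+}$ for $T^{a+C\delta}$, where $C$ is a numerical constant independent of $\delta$ and $N$. We fix $\delta>0$ so that $C\delta<1/100$ in every such exponent, and then an even integer $N\ge30/\delta$. Implicit constants may depend on $\delta$, $N$ and the coefficients. The operators $P_\lambda$, $\lambda\in2^{\mathbb Z}$, are smooth Littlewood--Paley projections.
\end{convention}

From now on we assume the a priori bound
\begin{equation}\label{boot}
\|(u,w)\|_X\le\e_1,\qquad \e\le\e_1\ll1 .
\end{equation}
Local existence is recalled in Section \ref{seclocal}. It gives a solution of size $O(\e)$ on $[0,1]$, which continues as long as its Sobolev norms stay bounded. Propositions \ref{proenergy}, \ref{prodecay} and \ref{proweight}, summed over dyadic $T$, improve \eqref{boot} to
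\begin{equation}\label{improve}
\|(u,w)\|_X\le C\e+C\e_1^2 .
\end{equation}
The proof of Lemma \ref{lemtail} shows that $\jb x\partial_tf$ is locally bounded in $L^2$. Together with \eqref{Y1}, this makes the norm \eqref{norm} continuous in $T^*$. Taking $\e_1=4C\e$, we conclude that the solution is global and that \eqref{boot} holds for all $T^*$. The asymptotic statements are deduced in Section \ref{secend}.

\subsection{Linear estimates}
Stationary phase gives the standard bound for the kernel $E_\lambda$ of $S(\tau)P_\lambda$:
\begin{equation}\label{kernel}
|E_\lambda(\tau,x)|+\lambda^{-1}|\nabla E_\lambda(\tau,x)|\lesssim\frac{\lambda^2}{\tau}\jb{\lambda(|x|-\tau)}^{-2},\qquad\tau>0 .
\end{equation}
For the Schr\"odinger group we use the pseudo-conformal identity
\begin{equation}\label{lens}
U(t)h(x)=t^{-3/2}e^{iq^*(x)/4t}\,\big(U(-1/t)H\big)(x/t),\qquad \widehat H(\zeta)=c_A\,h(-2A\zeta),
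\end{equation}
valid for $t>0$, with $\|H\|_{L^2}=\|h\|_{L^2}$. It follows by expanding the square in the kernel $c\,t^{-3/2}e^{iq^*(x-y)/4t}$ of $U(t)$.

\begin{lemma}\label{lemlin}
Let $h,h'\in L^2$, with $h$ supported in $|x|\le K$. Let $v=U(t)h$, $v'=U(t)h'$ and $t>0$.
\begin{enumerate}
\item For $2\le r\le\infty$, and for every sphere $\Sigma\subset\R^3$,
\begin{equation}\label{bern}
\|v(t)\|_{L^r}\lesssim(K/t)^{\frac32-\frac3r}\|h\|_{L^2},\qquad
\|v(t)\|_{L^2(\Sigma)}\lesssim(K/t)^{\frac12}\|h\|_{L^2}.
\end{equation}
\item The function $U(-t)(|v|^2v)$ is supported in $|x|\le3K$. The Fourier transform of $v\overline{v'}$ is supported in
\begin{equation}\label{support}
\{\xi:\ 2tA\xi\in\supp h'-\supp h\}.
\end{equation}
\item For every $T>0$,
\begin{equation}\label{bil}
\|\Lambda^{1/2}(v\overline{v'})\|_{L^2([T,2T]\times\R^3)}\lesssim\frac KT\,\|h\|_{L^2}\|h'\|_{L^2}.
\end{equation}
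\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{lens}, the Fourier transform of $\tilde v=e^{-iq^*(x)/4t}v$ is a multiple of $h(-2tA\xi)$ by a nonvanishing function. This gives (2), and Bernstein's inequality gives the first bound in (1). Integrating along rays outward from $\Sigma$ gives $\|\tilde v\|_{L^2(\Sigma)}^2\le2\|\tilde v\|_{L^2}\|\nabla\tilde v\|_{L^2}$, and hence the second bound.

Estimate \eqref{bil} is the bilinear estimate of Bourgain \cite{Bo} in pseudo-conformal variables. To prove it, note that by Plancherel's theorem
\[
\big|\widehat{v\overline{v'}}(t,\xi)\big|=\Big|\int e^{-iy\cdot\xi}h(y)\overline{h'(y+2tA\xi)}\,dy\Big| .
\]
Substitute $z=2tA\xi$ and $\sigma=1/t$, so that $|\xi|\,d\xi\,dt\sim T^{-2}|z|\,dz\,d\sigma$. The right-hand side becomes $|\widehat{G_z}(\sigma A^{-1}z/2)|$, where $G_z(y)=h(y)\overline{h'(y+z)}$. Apply Plancherel's theorem in $\sigma$, and the Cauchy--Schwarz inequality on the planes orthogonal to $A^{-1}z$. These planes meet $\supp h$ in area $O(K^2)$, so
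\[
\int_\R|\widehat{G_z}(\sigma A^{-1}z/2)|^2d\sigma\lesssim|z|^{-1}K^2\|G_z\|_{L^2}^2 .
\]
Integration in $z$ gives \eqref{bil}.
\end{proof}

\subsection{Cutoff at large distances}

\begin{lemma}\label{lemtail}
Under \eqref{data} and \eqref{boot},
\begin{align}
\label{tail1}
&|u(t,x)|\lesssim\e_1|x|^{-10}&&\text{if }|x|\gtrsim\jb t^{1+\delta},\\
\label{tail2}
&\|f_K(T)\|_{L^2}\lesssim\e_1K^{-10},\quad\|\partial_tf_K\|_{L^1(I_T;L^2)}\lesssim\e_1^2K^{-10}&&\text{if }K\ge T^{1+\delta}.
\end{align}
\end{lemma}

\begin{proof}
We use the interpolation inequality (see \cite{NP})
\begin{equation}\label{interp}
\|\jb x^{(1-\vartheta)a}g\|_{H^{\vartheta k}}\lesssim\|\jb x^ag\|_{L^2}^{1-\vartheta}\|g\|_{H^k}^\vartheta,\qquad a,k>0,\quad0<\vartheta<1 .
\end{equation}
Let $m(t)=\|\jb x^Nu(t)\|_{L^2}$. Since $n+\gamma|u|^2$ is real,
\[
\frac d{dt}m^2\lesssim m\,\|\jb x^{N-1}\nabla u\|_{L^2}\lesssim m^{2-1/N}\|u\|_{H^N}^{1/N}.
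\]
As usual this is justified with truncated weights, for which \eqref{interp} holds uniformly. Hence $m(t)\lesssim\e_1\jb t^{N+\delta}$. By \eqref{interp} and Sobolev embedding, $\jb x^{N/2}|u(t,x)|\lesssim\e_1\jb t^{N/2+\delta}$. This implies \eqref{tail1}, because $N\delta\ge30$.

The same computation for the free equation gives
\[
\|\jb x^kU(-t)g\|_{L^2}\lesssim\|\jb x^kg\|_{L^2}+\jb t^k\|g\|_{H^k}.
\]
Apply it with $g=u$, $k=N$, and with $g=nu+\gamma|u|^2u$, $k=N-1$. We get
\[
\|\jb x^Nf\|_{L^2}\lesssim\e_1\jb t^{N+\delta},\qquad\|\jb x^{N-1}\partial_tf\|_{L^2}\lesssim\e_1^2\jb t^{N+3\delta},
\]
and \eqref{tail2} follows.
\end{proof}

When $T$ is fixed we write $\alpha_K=\|f_K\|_{Y(I_T)}$. By \eqref{boot}, $\alpha_K\le\e_1T^\delta K^{-2/3}$. By \eqref{tail2} and \eqref{Y1}, $\alpha_K\lesssim\e_1K^{-10}$ for $K\ge T^{1+\delta}$. Therefore
\begin{equation}\label{sums}
\sum_KK^\beta\alpha_K\lesssim\e_1T^\delta\quad\big(0\le\beta<\tfrac23\big),\qquad
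\sum_K\Big(\frac KT\Big)^\beta\alpha_K\lesssim\e_1T^{-2/3+}\quad\big(\tfrac23\le\beta\le4\big).
\end{equation}
In particular, \eqref{bern} gives, for $t\in I_T$,
\begin{equation}\label{udecay}
\sum_K\|u_K(t)\|_{L^\infty}+\|u(t)\|_{L^4}\lesssim\e_1T^{-2/3+}.
\end{equation}

\section{Energy estimates}\label{secenergy}
The aim of this section is the following.

\begin{proposition}\label{proenergy}
For $t\in I_T$,
\[
\|u(t)-U(t-T)u(T)\|_{H^N}+\|w(t)-S(t-T)w(T)\|_{H^{N-1/2}}\lesssim\e_1^2T^\delta .
\]
\end{proposition}

We first recover the lost derivative on an arbitrary interval, at the cost of a maximal function of $u$. We then show that this maximal function decays.

\subsection{Local smoothing}\label{seclocal}
Let $I=[T,T']$, and let $L^p_jL^r$ denote the norm $L^p_{x_j}L^r_{t,x'}$ on $I\times\R^3$, where $x'$ stands for the other two coordinates. For dyadic $\mu\ge2$ write $P_\mu=\sum_{j=1}^3P_\mu^j$, where $P^j_\mu$ has a smooth symbol supported in $|\xi_j|\sim|\xi|\sim\mu$. Suppose that $i\partial_tv+\Q v=F_1+F_2$, and that $v,F_1,F_2$ have Fourier support in this region. Then
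\begin{equation}\label{KPV}
\begin{split}
\|v-U(t-T)v(T)\|_{L^\infty_tL^2_x}&\lesssim\|F_1\|_{L^1_tL^2_x}+\mu^{-1/2}\|F_2\|_{L^1_jL^2},\\
\mu^{1/2}\|v\|_{L^\infty_jL^2}&\lesssim\|v(T)\|_{L^2}+\|F_1\|_{L^1_tL^2_x}+\mu^{-1/2}\|F_2\|_{L^1_jL^2},
\end{split}
\end{equation}
uniformly in $I$. In one dimension these are the smoothing estimates of Kenig, Ponce and Vega \cite{KPV1}. The present form follows by taking the Fourier transform in $x'$ and using Minkowski's inequality, so the signs of the $a_j$ play no role. Define
\begin{gather*}
\mathcal E=\sup_I\big(\|u\|_{H^N}+\|w\|_{H^{N-1/2}}\big),\qquad
\mathcal N^2=\sum_{\mu\ge2}\sum_j\mu^{2N+1}\|P_\mu^ju\|_{L^\infty_jL^2}^2,\\
\mathcal M=\max_j\|u\|_{L^2_jL^\infty},\qquad
\kappa=\|w\|_{L^1_tL^\infty_x}+\|u\|_{L^2_tL^\infty_x}^2+|I|^{1/2}\mathcal M .
\end{gather*}

Write $nu=\sum_{\mu\ge64}P_\mu n\,P_{\le\mu/32}u+R$. The standard paraproduct and product estimates give
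\[
\|R\|_{H^N}+\||u|^2u\|_{H^N}\lesssim\big(\|w\|_{L^\infty}+\|u\|_{L^\infty}^2\big)\|u\|_{H^N}.
\]
The term $P_\mu n\,P_{\le\mu/32}u$ has frequency $\sim\mu$, and its $L^1_jL^2$ norm is $O(\mathcal M\|P_\mu n\|_{L^2_{t,x}})$. Moreover $\sum_\mu\mu^{2N-1}\|P_\mu n\|^2_{L^2_{t,x}}\lesssim|I|\mathcal E^2$. Applying \eqref{KPV} to $P^j_\mu u$ and summing the squares, we obtain
\begin{equation}\label{en1}
\|u-U(t-T)u(T)\|_{L^\infty_tH^N}\lesssim\kappa\mathcal E,\qquad\mathcal N\lesssim\|u(T)\|_{H^N}+\kappa\mathcal E .
\end{equation}

For the wave component write
\[
|u|^2=|P_{\le1}u|^2+\sum_{\mu\ge2}G_\mu,\qquad G_\mu=P_\mu u\,\overline{P_{\le\mu}u}+P_{<\mu}u\,\overline{P_\mu u}.
\]
Each $G_\mu$ has frequency $O(\mu)$, and $\|G_\mu\|_{L^2_{t,x}}\lesssim\mathcal M\sum_j\|P^j_\mu u\|_{L^\infty_jL^2}$. Hence
\begin{equation}\label{en2}
\|w-S(t-T)w(T)\|_{L^\infty_tH^{N-1/2}}\lesssim\||u|^2\|_{L^1_tH^{N+1/2}}\lesssim|I|^{1/2}\mathcal M\mathcal N+\|u\|^2_{L^2_tL^4_x}.
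\end{equation}

These estimates also contain the local theory, which is due to Ponce and Saut \cite{PS}. Indeed, they are multilinear, every nonlinear term carries a factor $|I|^{1/2}$ on short intervals, and Sobolev embedding gives $\mathcal M\lesssim\|u(T)\|_{H^2}+\|\partial_tu\|_{L^1_tH^2}$. So the Duhamel map is a contraction in the norm $\mathcal E+\mathcal N+\mathcal M$, on an interval whose length depends only on the Sobolev norm of the data. For small data this interval can be $[0,1]$. Any solution that is continuous in $H^N\times H^{N-1/2}$ has this norm finite when $N$ is replaced by $N-1$. Uniqueness in that class follows.

\subsection{Estimate $\mathcal M\lesssim\e_1T^{-7/12+}$}
The next lemma adapts the $TT^*$ proof of the maximal estimate of Ionescu and Kenig \cite{IK} to localized profiles.

\begin{lemma}\label{lemmax}
Let $h$ be supported in $|x|\le K$, and let $R\ge T\ge1$. On $I=[T,2T]$,
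\[
\|\one_{|x|\le R}\,U(t)h\|_{L^2_jL^\infty}\lesssim\Big(\frac RT\Big)^{1/2}\Big(T^{1/12}\Big(\frac KT\Big)^{2/3}+\frac KT\Big)\|h\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty$ equal $1$ on the unit ball, and let $\mathcal Th=\one_{|x|\le R}U(t)(\chi(\cdot/K)h)$. By \eqref{lens} and stationary phase, the kernel of $\mathcal T\mathcal T^*$ at $(t,x)$, $(\tilde t,\tilde x)$ is bounded by
\[
C\Big(\frac KT\Big)^3(1+d)^{-3/2},\qquad d=K\Big|\frac xt-\frac{\tilde x}{\tilde t}\Big|+K^2\Big|\frac1t-\frac1{\tilde t}\Big| .
\]
Since $x-\tilde x=t(x/t-\tilde x/\tilde t)+(t-\tilde t)\tilde x/\tilde t$, we have $|x-\tilde x|\lesssim Ld$, where $L=\frac RT(\frac TK+\frac{T^2}{K^2})$. Also $|x-\tilde x|\le2R$. So the kernel is dominated by a function of $x_j-\tilde x_j$ whose integral is at most a constant times
\[
\Big(\frac KT\Big)^3\min(R,L)\le\frac RT\Big[\min\Big(T\Big(\frac KT\Big)^3,\frac KT\Big)+\Big(\frac KT\Big)^2\Big]
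\le\frac RT\Big[T^{1/6}\Big(\frac KT\Big)^{4/3}+\Big(\frac KT\Big)^2\Big].
\]
By Young's inequality this bounds the norm of $\mathcal T\mathcal T^*:L^2_jL^1\to L^2_jL^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proenergy}]
Take $I=I_T$ and $R=T^{1+\delta}$. In $|x|\le R$ apply Lemma \ref{lemmax} to each $u_K$ and sum with \eqref{sums}. In $|x|>R$ use \eqref{tail1}. This gives $\mathcal M\lesssim\e_1T^{-7/12+}$. By \eqref{boot} and \eqref{udecay} we then have $\kappa\lesssim\e_1$, $\mathcal E\lesssim\e_1T^\delta$ and $\|u\|^2_{L^2_tL^4_x}\lesssim\e_1^2$. The claim follows from \eqref{en1} and \eqref{en2}.
\end{proof}

\section{Decay estimate for the wave component}\label{secdecay}

\begin{proposition}\label{prodecay}
For $0\le t\le T^*$ we have $\|w(t)\|_{L^\infty}\lesssim(\e+\e_1^2)\jb t^{-1}$.
\end{proposition}

\begin{proof}
For $t\le2$ this follows from \eqref{eqw} and Sobolev embedding, so let $t\ge2$. By \eqref{kernel}, $\|S(\tau)g\|_{L^\infty}\lesssim\tau^{-1}\|g\|_{W^{3,1}}$. This handles the term $S(t)w_0$, since $\|w_0\|_{W^{3,1}}\lesssim\e$ by \eqref{data} and \eqref{interp}. It also handles the integral over $0\le s\le1$ in \eqref{eqw}.

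For $s\ge1$, say $s\in I_T$, expand $|u|^2=\sum u_K\overline{u_{K'}}$. By symmetry assume $K\le K'$. By \eqref{support}, the product has frequency $O(K'/T)$.

Suppose first that $s\le t-1$. We integrate the kernel \eqref{kernel} in polar coordinates about the point of evaluation, and apply the second bound in \eqref{bern} on each sphere. This gives
\[
\|S(t-s)P_\lambda B\nabla(u_K\overline{u_{K'}})\|_{L^\infty}\lesssim\frac{\lambda^2}{t-s}\Big(\frac KT\Big)^{1/2}\Big(\frac{K'}T\Big)^{1/2}\alpha_K\alpha_{K'} .
\]
Summing over $\lambda\lesssim K'/T$, and then over $K$ and $K'$ with \eqref{sums},
\[
\|S(t-s)B\nabla|u(s)|^2\|_{L^\infty}\lesssim\frac1{t-s}\sum_{K,K'}\Big(\frac KT\Big)^{1/2}\Big(\frac{K'}T\Big)^{5/2}\alpha_K\alpha_{K'}\lesssim\frac{\e_1^2s^{-7/6+}}{t-s}.
\]
The integral of this over $[1,t-1]$ is $O(\e_1^2/t)$.

For $t-1\le s\le t$ we use Sobolev embedding, together with
\[
\|\nabla|u(s)|^2\|_{H^2}\lesssim\sum_{K\le K'}\Big(\frac KT\Big)^{3/2}\frac{K'}T\Big\langle\frac{K'}T\Big\rangle^2\alpha_K\alpha_{K'}\lesssim\e_1^2s^{-4/3+}.\qedhere
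\]
\end{proof}

\section{Improved estimates for the wave component}\label{secimp}
Pointwise decay alone is not enough for the weighted estimates, so we also record where $w$ is generated.

\begin{proposition}\label{prosplit}
Let $T$ be large. For $t\in I_T$ we can write
\[
w(t)=S(t)g_0+\int_0^{T^{5/8}}S(t-s)g(s)\,ds+w^{\rm late}(t),
\]
where $g_0$ and $g(s)$ are independent of $t$ and supported in $|x|\le T^{13/20}$, and
\[
\|g_0\|_{L^{8/7}}+\int_0^{T^{5/8}}\|g(s)\|_{L^{8/7}}\,ds\lesssim\e_1,\qquad
\|w^{\rm late}(t)\|_{L^2}\lesssim\e_1T^{-25/48+}.
\]
\end{proposition}

This rests on two bounds for the source.

\begin{lemma}\label{lemsource}
For every dyadic $1\le T\le T^*$,
\begin{equation}\label{source}
\int_{I_T}\|\nabla|u|^2\|_{L^{8/7}}\,ds\lesssim\e_1^2T^{-1/24+},\qquad
\int_{I_T}\|\nabla|u|^2\|_{L^2}\,ds\lesssim\e_1^2T^{-5/6+}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K\le K'$, so that $u_K\overline{u_{K'}}$ has frequency $O(K'/T)$. Bernstein's inequality, an $L^{8/3}\times L^2$ estimate and \eqref{bern} give
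\[
\|\nabla(u_K\overline{u_{K'}})\|_{L^{8/7}}\lesssim\Big(\frac KT\Big)^{3/8}\frac{K'}T\,\alpha_K\alpha_{K'} .
\]
By \eqref{sums}, the sum over $K,K'$ is $O(\e_1^2T^{-3/8-2/3+})$. Integrating in time gives the first bound. Next, by \eqref{bil},
\[
\|\nabla(u_K\overline{u_{K'}})\|_{L^1(I_T;L^2)}\lesssim T^{1/2}\Big(\frac{K'}T\Big)^{1/2}\frac KT\,\alpha_K\alpha_{K'}
\le T^{1/2}\Big(\frac KT\Big)^{3/4}\Big(\frac{K'}T\Big)^{3/4}\alpha_K\alpha_{K'} .
\]
By \eqref{sums}, the sum is $O(\e_1^2T^{1/2-4/3+})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prosplit}]
Let $R=T^{13/20}$, $g_0=\one_{|x|\le R}w_0$ and $g=\one_{|x|\le R}B\nabla|u|^2$. The $L^{8/7}$ bound follows from \eqref{data}, from the Sobolev bound on $[0,1]$, and from \eqref{source}. By \eqref{eqw},
\[
\|w^{\rm late}(t)\|_{L^2}\lesssim\|w_0\|_{L^2(|x|>R)}+\int_0^{T^{5/8}}\|\nabla|u|^2\|_{L^2(|x|>R)}\,ds+\int_{T^{5/8}}^t\|\nabla|u|^2\|_{L^2}\,ds .
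\]
The first two terms are $O(\e_1T^{-1})$ by \eqref{data} and \eqref{tail1}. The last is $O(\e_1^2T^{-25/48+})$ by \eqref{source}, since $\frac58\cdot\frac56=\frac{25}{48}$.
\end{proof}

\section{Estimates on sound cones}\label{seccone}
Let $T$ be large. We consider cones with vertex $(t_0,x_0)$ and aperture $r$ satisfying
\begin{equation}\label{vertex}
0\le t_0\le T^{5/8},\qquad|x_0|\le T^{13/20},\qquad\tfrac12\le r\le2,
\end{equation}
and we set
\[
\|v\|_{\mathcal C}^2=\int_T^{2T}\int_{|x-x_0|=r(t-t_0)}|v(t,x)|^2\,dS(x)\,dt .
\]

\begin{proposition}\label{procone}
Let $h$ be supported in $\Omega_K$, with $K\le T^{1+\delta}$. Uniformly under \eqref{vertex},
\[
\|U(t)h\|_{\mathcal C}\lesssim\min\big(K^{1/2},\,T^{1/2}K^{-1/4}\big)\|h\|_{L^2}.
\]
\end{proposition}

The pseudo-conformal transformation turns the cone into a fixed sphere, so we begin with that case.

\subsection{Traces on a fixed sphere}
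The loss of $K^{1/4}$ relative to local smoothing in the next lemma is familiar from one-sided fold singularities \cite{GS} and from restrictions of eigenfunctions \cite{BGT}. The proof is a $TT^*$ argument of the kind used in those works. It relies on the curvature of the sphere, and not on that of the level sets of $q$.

\begin{lemma}\label{lemsphere}
If $\widehat H$ is supported in $|\zeta|\gtrsim K\ge1$ and $\frac12\le r\le2$, then
\[
\int_\R\int_{\mathbb S^2}|U(\sigma)H(r\omega)|^2\,d\omega\,d\sigma\lesssim K^{-1/2}\|H\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. By the triangle inequality and a geometric sum we may assume $|\zeta|\sim K$ on $\supp\widehat H$. After a finite partition, $\zeta/K$ lies in a ball of small radius $c$ about a point $\zeta_0$ with $|\zeta_0|\sim1$. Since $A$ is invertible, $|\nabla q(\zeta_0)|\sim1$. Rotate $\zeta$ and $\omega$ so that $\nabla q(\zeta_0)$ is vertical. In this region the level sets $q(\zeta)=\tau$ are graphs
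\[
\zeta=\Gamma_\tau(\eta)=\big(\eta,Kg_\tau(\eta/K)\big),\qquad\eta\in\R^2 .
\]
Here $|\nabla g_\tau|\lesssim c$, and the higher derivatives of $g_\tau$ are bounded uniformly in $\tau$ and $K$. We extend $g_\tau$ to $\R^2$ with such bounds.

Change variables from $\zeta$ to $(\eta,\tau)$, and put $G=\widehat H/|\partial_3q|$. Then $\|G\|^2_{L^2(d\eta\,d\tau)}\sim K^{-1}\|H\|_{L^2}^2$. By Plancherel's theorem in $\sigma$, it suffices to prove for fixed $\tau$ that
\begin{equation}\label{ext}
\int_{\mathbb S^2}\Big|\int e^{i\omega\cdot\Gamma_\tau(\eta)}G(\eta)\,d\eta\Big|^2d\omega\lesssim K^{1/2}\|G\|_{L^2(\R^2)}^2,
\end{equation}
where $G$ is supported in a ball of radius $O(K)$. The left-hand side is the quadratic form with kernel
\[
4\pi\,\frac{\sin d}{d},\qquad d=|\Gamma_\tau(\eta)-\Gamma_\tau(\eta')|\sim|\eta-\eta'| .
\]

Decompose this kernel smoothly into the regions $|\eta-\eta'|\lesssim1$ and $|\eta-\eta'|\sim R$, with $1\le R\lesssim K$ dyadic. The first piece has norm $O(1)$ by Schur's test. In the piece with index $R$, localize $\eta$ and $\eta'$ smoothly to squares of side $cR$. Each square interacts with boundedly many others, so it is enough to treat one pair. Rescale by $R$, and rotate the plane so that $\eta-\eta'$ is nearly parallel to the first axis. The norm to be estimated is then at most $CR$ times that of operators with kernels
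\[
e^{\pm iR\Psi(\eta,\eta')}a(\eta,\eta'),\qquad\Psi=\big(|\eta-\eta'|^2+(\tilde g(\eta)-\tilde g(\eta'))^2\big)^{1/2}.
\]
The amplitude $a$ is supported in a set of bounded size on which $\Psi\sim1$. All derivatives of $a$ and $\Psi$ are uniformly bounded there, and $|\nabla\tilde g|\lesssim c$. Since
\[
\partial_{\eta_2}\partial_{\eta_2'}\Psi=-\Psi^{-1}(1+O(c)),
\]
H\"ormander's oscillatory integral estimate \cite[Ch.~IX, \S1.1]{St} in the variables $(\eta_2,\eta_2')$ gives the bound $O(R^{-1/2})$, uniformly in $(\eta_1,\eta_1')$. These last variables range over bounded intervals. Thus the piece with index $R$ has norm $O(R^{1/2})$, and summing over $R\lesssim K$ proves \eqref{ext}.
\end{proof}

\subsection{Proof of Proposition \ref{procone}}
The bound $K^{1/2}$ follows by integrating the square of the trace bound in \eqref{bern} in time. It is the smaller of the two bounds when $K\le T^{2/3}$, so assume $K\ge T^{2/3}$. Then $t_0+|x_0|\ll K$.

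Let $\chi$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Split
\[
U(t_0)h=h_1+h_2,\qquad h_1=\chi(8x/K)\,U(t_0)h .
\]
The function $h_2$ is supported in $|x-x_0|\ge K/10$. Apply \eqref{lens} to $h_2(\cdot+x_0)$ at time $\tau=t-t_0\sim T$. The corresponding $H$ has Fourier support in $|\zeta|\gtrsim K$. With the substitution $\sigma=-1/\tau$, Lemma \ref{lemsphere} gives
\[
\|U(t-t_0)h_2\|_{\mathcal C}^2=\int_{T-t_0}^{2T-t_0}\!\!\int_{\mathbb S^2}\frac{r^2}{\tau}\,|U(-1/\tau)H(r\omega)|^2\,d\omega\,d\tau\lesssim TK^{-1/2}\|h\|_{L^2}^2 .
\]

If $t_0=0$ then $h_1=0$. Otherwise the map $h\mapsto U(t-t_0)h_1$ has the kernel
\[
c\,\tau^{-3/2}t_0^{-3/2}\int e^{i\Theta(z)}\chi(8z/K)\,dz,\qquad\Theta(z)=\frac{q^*(x-z)}{4\tau}+\frac{q^*(z-y)}{4t_0}.
\]
For $y\in\Omega_K$, $|z|\le K/4$ and $x$ on the cone, we have $|z-y|\sim K$ and $|x-z|\lesssim T+K$. Since $t_0\ll\min(K,T)$, it follows that $|\nabla\Theta|\sim K/t_0$ and $|\nabla^2\Theta|\lesssim1/t_0$. Each integration by parts in $z$ therefore gains a factor $t_0/K^2\le T^{-1/2}$. After $m$ steps the kernel is $O(T^{-3/2}(t_0/K^2)^{m-3/2})$, which is $O(T^{-10})$ for large $m$. Hence $\|U(t-t_0)h_1\|_{\mathcal C}\lesssim T^{-10}K^{3/2}T^{3/2}\|h\|_{L^2}$, which is admissible. \qed

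\section{Weighted estimates for the Schr\"odinger component}\label{secweight}
It remains to propagate the localization of the profile.

\begin{proposition}\label{proweight}
For all dyadic $K\ge1$ and $1\le T\le T^*$,
\[
K^{2/3}\|f_K-f_K(T)\|_{Y(I_T)}\lesssim\e_1^2T^\delta .
\]
\end{proposition}

For $K\ge T^{1+\delta}$ this follows from \eqref{tail2} and \eqref{Y1}, so let $K\le T^{1+\delta}$. If $T$ is bounded then so is $K$, and the claim follows from \eqref{Y1}. We may therefore assume that $T$ is large. We split the input at the scale of the output. By \eqref{eqf}, $i\partial_tf_K=F_1+F_2+F_3$, where
\begin{align*}
F_1&=\one_{\Omega_K}U(-t)\big(n\,u_{>K/8}\big),\\
F_2&=\gamma\,\one_{\Omega_K}U(-t)\big(|u|^2u\big),\\
F_3&=\one_{\Omega_K}U(-t)\big(n\,u_{\le K/8}\big).
\end{align*}
For $K<8$ it is understood that $u_{\le K/8}=0$.

\subsection{Estimate of $F_1$ and $F_2$}
By \eqref{boot}, $\|f_{>K/8}(t)\|_{L^2}\lesssim\e_1T^\delta K^{-2/3}$ and $\|n(t)\|_{L^\infty}\lesssim\e_1/T$ on $I_T$. Hence
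\[
\|F_1\|_{L^1_tL^2_x}\lesssim\e_1^2T^\delta K^{-2/3}.
\]
By Lemma \ref{lemlin}(2), the profile of $|u_{\le K/8}|^2u_{\le K/8}$ is supported in $|x|\le3K/8$, so it does not contribute to $F_2$. Every other term contains a factor $u_{>K/8}$ or its conjugate. By \eqref{udecay},
\[
\|F_2\|_{L^1_tL^2_x}\lesssim T\big(\e_1T^{-2/3+}\big)^2\e_1T^\delta K^{-2/3}\lesssim\e_1^3K^{-2/3}.
\]
Both contributions are admissible by \eqref{Y1}.

\subsection{A trilinear estimate}
Let $K'\le K/8$. Let $h$ and $h'$ be unit vectors of $L^2$, supported in $\Omega_{K'}$ and $\Omega_K$ respectively. For an $\R^4$-valued function $z$ set
\[
\mathcal B(z)=\int_{I_T}\Big|\int(\ell\cdot z)\,U(t)h\,\overline{U(t)h'}\,dx\Big|\,dt .
\]

\begin{lemma}\label{lemtri}
We have
\begin{equation}\label{tri2}
\mathcal B(z)\lesssim K'K^{-1/2}\|z\|_{L^\infty_tL^2_x}.
\end{equation}
If $0\le t_0\le T^{5/8}$ and $g$ is supported in $|x|\le T^{13/20}$, then
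\begin{equation}\label{trip}
\mathcal B\big(S(t-t_0)g\big)\lesssim(K')^{5/8}K^{7/16}T^{-9/8}\|g\|_{L^{8/7}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=U(t)h\,\overline{U(t)h'}$. By \eqref{support}, $G$ has frequency $\sim\lambda:=K/T$. So \eqref{bil} gives
\[
\|G\|_{L^1_tL^2_x}\lesssim T^{1/2}\lambda^{-1/2}K'/T=K'K^{-1/2},
\]
which is \eqref{tri2}.

Next we claim that
\begin{equation}\label{tri1}
\mathcal B\big(S(t-t_0)g\big)\lesssim(K')^{1/2}K^{3/4}T^{-3/2}\|g\|_{L^1}.
\end{equation}
Only boundedly many dyadic frequencies of $g$ contribute, all comparable to $\lambda$. Put $\tau=t-t_0\sim T$. By \eqref{kernel} it suffices to bound
\[
\int_{I_T}\int\frac{\lambda^2}T\,\jb{\lambda(|x-x_0|-\tau)}^{-2}|G(t,x)|\,dx\,dt
\]
uniformly for $|x_0|\le T^{13/20}$. We foliate the region $\tau/2\le|x-x_0|\le2\tau$ by the cones $|x-x_0|=r\tau$, so that $dx=\tau\,dr\,dS$. On each cone apply the Cauchy--Schwarz inequality and Proposition \ref{procone}, using the first bound for $h$ and the second for $h'$. This region contributes at most a constant times
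\[
(K')^{1/2}\,T^{1/2}K^{-1/4}\int_{1/2}^2\lambda^2\jb{\lambda T(r-1)}^{-2}dr\lesssim\frac\lambda T\,(K')^{1/2}T^{1/2}K^{-1/4}.
\]
Outside this region the weight is $O(\lambda T^{-2})$, while $\|G\|_{L^1_{t,x}}\le T$. That part contributes $O(\lambda/T)$, which is smaller. This proves \eqref{tri1}.

Finally, let $C_1=(K')^{1/2}K^{3/4}T^{-3/2}$ and $C_2=K'K^{-1/2}$, and normalize $\|g\|_{L^{8/7}}=1$. For $a>0$, apply \eqref{tri1} to $g\one_{|g|>a}$ and \eqref{tri2} to $S(t-t_0)(g\one_{|g|\le a})$. This gives the bound $C_1a^{-1/7}+C_2a^{3/7}$. Choosing $a=(C_1/C_2)^{7/4}$ yields $C_1^{3/4}C_2^{1/4}$, which is \eqref{trip}.
\end{proof}

\subsection{Estimate of $F_3$}
Let $\|h'\|_{L^2}\le1$. We may assume that $h'$ is supported in $\Omega_K$. Then
\[
\jb{F_3(t),h'}=\sum_{K'\le K/8}\int n\,u_{K'}\,\overline{U(t)h'}\,dx .
\]
Expand each $f_{K'}$ in $Y(I_T)$, and decompose $w$ as in Proposition \ref{prosplit}. We apply \eqref{trip} to the early sources and \eqref{tri2} to $w^{\rm late}$. This gives
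\begin{align*}
\int_{I_T}|\jb{F_3(t),h'}|\,dt
&\lesssim\e_1\sum_{K'\le K/8}\alpha_{K'}\Big((K')^{5/8}K^{7/16}T^{-9/8}+K'K^{-1/2}T^{-25/48+}\Big)\\
&\lesssim\e_1^2\Big(K^{7/16}T^{-9/8+}+K^{-1/6}T^{-25/48+}\Big)\\
&=\e_1^2K^{-2/3}\Big(K^{53/48}T^{-54/48+}+K^{24/48}T^{-25/48+}\Big)\\
&\lesssim\e_1^2K^{-2/3}T^{-1/48+}.
\end{align*}
In the second line we used $\alpha_{K'}\le\e_1T^\delta(K')^{-2/3}$ and $\frac58<\frac23$. In the last we used $K\le T^{1+\delta}$.

We also have the crude bound $|I_T|^{1/2}\|F_3\|_{L^2_{t,x}}\lesssim T\|n\|_{L^\infty_{t,x}}\|f\|_{L^\infty_tL^2_x}\lesssim\e_1^2T^\delta$. Hence \eqref{Y2} with $m=T^4$ gives
\[
\Big\|\int_T^tF_3\,ds\Big\|_{Y(I_T)}\lesssim\e_1^2K^{-2/3}T^{-1/48+}\log T+\e_1^2T^{-2+\delta}\lesssim\e_1^2K^{-2/3}.
\]
This completes the proof of Proposition \ref{proweight}. \qed

\subsection{Proof of Theorem \ref{main}}\label{secend}
Propositions \ref{proenergy}, \ref{prodecay} and \ref{proweight} give \eqref{improve}. As explained in Section \ref{secnorms}, the solution is therefore global, and \eqref{boot} holds with $\e_1\sim\e$. The first and third bounds in \eqref{decay} follow from \eqref{boot} and \eqref{udecay}.

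For $t\in I_T$ we split the profile once more, at a dyadic $K\sim T^{1/3}$. By \eqref{bern},
\begin{align*}
\|nu\|_{L^2}&\le\|n\|_{L^2}\|u_{\le K}\|_{L^\infty}+\|n\|_{L^\infty}\|f_{>K}\|_{L^2}\\
&\lesssim\e^2T^{2\delta}\big(K^{5/6}T^{-3/2}+K^{-2/3}T^{-1}\big)\lesssim\e^2T^{-11/9+}.
\end{align*}
The cubic term is smaller, by \eqref{udecay}. Together with \eqref{source} this gives
\begin{equation}\label{incr}
\|f(t)-f(T)\|_{L^2}+\|S(-t)w(t)-S(-T)w(T)\|_{L^2}\lesssim\e^2T^{-2/9+}.
\end{equation}
Interpolating with Proposition \ref{proenergy}, the same increments are $O(\e^2T^{-1/10})$ in $H^{N/2}$. So $f(t)$ and $S(-t)w(t)$ converge in $H^{N/2}$ at this rate. Returning to the original variables gives \eqref{scat}.

Lastly, \eqref{incr} and Proposition \ref{proweight} imply
\[
\sum_KK^{1/2}\|f_K(t)-f_K(T)\|_{L^2}\lesssim\e^2\sum_KK^{1/2}\min\big(T^{-2/9+},K^{-2/3}T^\delta\big)\lesssim\e^2T^{-1/18+}.
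\]
Summing over $T$, we find $\sum_KK^{1/2}\|f_K(t)\|_{L^2}\lesssim\e$ for all $t\ge1$. The $L^3$ bound in \eqref{decay} now follows from \eqref{bern}. \qed

\end{document}
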